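\documentclass[11pt]{article}
\usepackage[letterpaper, total={6in, 9in}]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\F}{{\mathbb F}}
\newcommand{\ep}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A Short Proof That Cohomological Blow Ups Preserve\\
the Strong Lefschetz Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Iarrobino, Macias Marques, McDaniel, Seceleanu, and Watanabe that the strong Lefschetz property passes from two graded Artinian Gorenstein (AG) algebras to their cohomological blow ups. The proof takes place in the blow up itself. It consists of expanding one binomial in two ways, and it needs neither a flat family nor a Lefschetz theorem for tensor products. For socle degree $d$ it also relaxes the condition on a positive characteristic from $p>d$ to the sharp bound $p\geq d-1$.
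\end{abstract}

\section{Introduction}
Let $\pi\colon A\to T$ be a surjective map of graded Artinian Gorenstein (AG) algebras over a field $\F$, with kernel $K$, and let $d>k$ be the socle degrees of $A$ and $T$. A cohomological blow up of $A$ along $\pi$ is an algebra
\[
\tilde A=\frac{A[\xi]}{(\xi\cdot K,\ \xi^n+a_1\xi^{n-1}+\cdots+a_n)},\qquad n=d-k,
\]
where $a_n$ is a non-zero multiple of the Thom class of $\pi$. The model comes from geometry: $A$ and $T$ stand for the even cohomology of a compact complex manifold and of a submanifold, $\tilde A$ for that of the blown up manifold, and $\xi$, up to sign, for the class of the exceptional divisor.

These algebras were introduced by A.~Iarrobino, P.~Macias Marques, C.~McDaniel, A.~Seceleanu, and J.~Watanabe. They proved that if $A$ and $T$ have the strong Lefschetz property (SLP), and $\F$ is infinite of characteristic zero or $p>d$, then $\tilde A$ has SLP \cite[Theorem 8.5]{IMMSW}; see also the notes \cite{Sec}. Their argument first computes a Gr\"obner basis in order to place $\tilde A$ in a flat family with special fiber $A[\xi]/(\xi\cdot K,\xi^n)$. It then obtains SLP for this fiber from the theorem that $T[\xi]/(\xi^m)$ inherits SLP from $T$, and it returns to $\tilde A$ by semicontinuity of Jordan type. The theorem on $T[\xi]/(\xi^m)$ is quoted from \cite{HW,IMM} and carries much of the difficulty; the usual proofs rest on the Clebsch--Gordan decomposition, or on a block matrix computation as in \cite{HP}. Earlier, G.~Cavalcanti had treated symplectic blow ups of large codimension by rescaling the Lefschetz map, passing to a limit, and evaluating determinants of binomial coefficients \cite[Section 2]{Cav}.

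In this paper we prove the theorem, for characteristic zero or $p\geq d-1$, without any of these steps (Theorem \ref{thm:main}). Let $\ell$ be a strong Lefschetz element for both $A$ and $T$. To a linear functional $\phi$ that annihilates the image of a power of $\ell+\ep\xi$, and to a primitive class $c$ of $T$, we attach the polynomial
\[
g(z)=\phi\bigl(c\,\xi\,(\ell+z\xi)^N\bigr).
\]
The condition on $c$ makes $g$ vanish at $z=0$, the condition on $\phi$ makes it vanish at $z=\ep$, and the two orders of vanishing add up to at least $n-1$. At $\ep=0$ the two roots merge, so the first $n-1$ coefficients of $g$ vanish. These correspond to the summands $T\xi,\ldots,T\xi^{n-1}$ that the blow up adds to $A$.

Some of the ingredients are old. The class $\ell+\ep\xi$ is the customary one in geometry, and Cavalcanti also combines it with the primitive decomposition of $T$. Reading a functional that kills a power of a linear form as a polynomial with a multiple root is classical apolarity for binary forms; see J.~Emsalem and A.~Iarrobino \cite{EI}, and A.~Geramita and H.~Schenck \cite{GS}. What is new here, as far as we know, is to apply this reading directly in $\tilde A$ and to let the two roots merge.

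The paper is arranged as follows. Section \ref{sec:BU} recalls the definitions and checks that $\tilde A$ has a symmetric Hilbert function. Section \ref{sec:SLP} proves the theorem. Section \ref{sec:ex} illustrates the proof, shows that the bound on the characteristic is sharp, and comments on non-surjective maps. The proofs use no result from the works cited above.

\section{AG Algebras and Cohomological Blow Ups}\label{sec:BU}
By an AG algebra of socle degree $d$ we mean a finite dimensional commutative graded $\F$-algebra $A=\bigoplus_{i=0}^dA_i$ with $A_0=\F$, together with an isomorphism $\int_A\colon A_d\to\F$ such that the pairings $A_i\times A_{d-i}\to\F$, $(b,b')\mapsto\int_Abb'$, are perfect. In particular $\dim A_i=\dim A_{d-i}$. We extend $\int_A$ by zero to the other degrees. The grading need not be standard.

Throughout, $\pi\colon A\to T$ is a surjective degree preserving map of AG algebras of socle degrees $d>k$, with kernel $K$, and $n=d-k$. Its \emph{Thom class} is the element $\tau\in A_n$ with $\int_A\tau b=\int_T\pi(b)$ for all $b\in A$. If $u\in K$, then $\int_A\tau ub=\int_T\pi(ub)=0$ for all $b$, and hence $\tau\cdot K=0$.

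\begin{definition}[{\cite[Definition 3.10]{IMMSW}}]
Let $\xi$ be an indeterminate of degree one, and let $f=\xi^n+a_1\xi^{n-1}+\cdots+a_n$, where $a_i\in A_i$ and $a_n=\lambda\tau$ with $\lambda\in\F^\times$. The algebra $\tilde A=A[\xi]/(\xi\cdot K,f)$ is a \emph{cohomological blow up of $A$ along $\pi$}.
\end{definition}

We use the same letter for an element of $A$ and for its images in $T$ and in $\tilde A$. The next lemma is part of \cite[Corollary 3.7]{IMMSW}; we include a direct proof.

\begin{lemma}\label{lem:sym}
For every integer $i$ we have $\dim\tilde A_i=\dim A_i+\sum_{r=1}^{n-1}\dim T_{i-r}=\dim\tilde A_{d-i}$.
\end{lemma}
\begin{proof}
Let $P=A[\xi]/(\xi\cdot K)=A\oplus T\xi\oplus T\xi^2\oplus\cdots$, so that $\tilde A=P/fP$. In $P$ we have $fK=a_nK=0$, while the monic polynomial $f$ is a non-zero divisor on $P/K=T[\xi]$. Thus $fP$ is a copy of $T[\xi]$ shifted up by $n$ degrees, which gives the first equality. The second follows from $\dim A_{d-i}=\dim A_i$ and $\dim T_{d-i-r}=\dim T_{i-(n-r)}$.
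\end{proof}

\section{The Lefschetz Property}\label{sec:SLP}
\begin{definition}
Let $B$ be a graded Artinian $\F$-algebra. An element $\ell\in B_1$ is \emph{strong Lefschetz} if all the maps $\times\ell^j\colon B_i\to B_{i+j}$ have maximal rank. If such an element exists, then $B$ has \emph{SLP}.
\end{definition}

Suppose that $\dim B_i=\dim B_{d-i}$ for all integers $i$, as is the case for $A$, for $\tilde A$, and (with $k$ in place of $d$) for $T$. Then $\ell$ is strong Lefschetz if and only if
\begin{equation}\label{eq:HL}
\times\ell^{d-2i}\colon B_i\to B_{d-i}\quad\text{is bijective for }0\leq i\leq d/2.
\end{equation}
Indeed, $\times\ell^j\colon B_i\to B_{i+j}$ is the first factor of one of these bijections if $2i+j\leq d$, and otherwise it is the last factor of one or has target zero.

The usual primitive decomposition of $T$ gives a convenient spanning set for $\tilde A$.

\begin{lemma}\label{lem:span}
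Let $\ell\in A_1$ be strong Lefschetz for both $A$ and $T$, and let $0\leq i\leq d/2$. Then $\tilde A_{d-i}$ is spanned by elements of the following two types:
\begin{enumerate}
\item $\ell^{d-2i}b$, where $b\in A_i$;
\item $c\,\ell^h\xi^r$, where $c\in A_j$ satisfies $c\,\ell^{k-2j+1}\xi=0$, and where $0\leq h\leq k-2j$, $1\leq r\leq n-1$, and $j+h+r=d-i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call $c\in T_j$ \emph{primitive} if $2j\leq k$ and $\ell^{k-2j+1}c=0$, and let $t\in T_j$. If $2j>k$, then $t\in\ell T_{j-1}$ by \eqref{eq:HL}. If $2j\leq k$, then \eqref{eq:HL} gives $t'\in T_{j-1}$ with $\ell^{k-2j+1}t=\ell^{k-2j+2}t'$, so that $t-\ell t'$ is primitive. By induction on the degree, $T$ is spanned by the elements $c\,\ell^h$ with $c$ primitive of some degree $j$ and $0\leq h\leq k-2j$.

Since $f$ is monic, $\tilde A=A+A\xi+\cdots+A\xi^{n-1}$. For the first summand use $A_{d-i}=\ell^{d-2i}A_i$. For the others, note that $b\,\xi^r$ depends only on $\pi(b)$ when $r\geq1$, and lift the primitive elements to $A$.
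\end{proof}

\begin{theorem}\label{thm:main}
Let $\F$ be an infinite field of characteristic zero or of characteristic $p\geq d-1$, and let $\pi\colon A\to T$ be a surjective map of AG algebras of socle degrees $d>k$. If $A$ and $T$ have SLP, then so does every cohomological blow up $\tilde A$ of $A$ along $\pi$.
\end{theorem}
\begin{proof}
The determinants of the maps \eqref{eq:HL} for $A$ and for $T$ are non-zero polynomial functions of $\ell\in A_1$, because $A_1\to T_1$ is onto. As $\F$ is infinite, we can fix $\ell\in A_1$ that is strong Lefschetz for both algebras. Let $\ep$ be an indeterminate and set $L=\ell+\ep\xi$. By Lemma \ref{lem:sym}, for $0\leq i\leq d/2$ the map
\[
\times L^{d-2i}\colon\tilde A_i[\ep]\to\tilde A_{d-i}[\ep]
\]
is given by a square matrix over $\F[\ep]$. It suffices to show that each of these matrices has non-zero determinant, for then $L$ satisfies \eqref{eq:HL} for all but finitely many values of $\ep$ in $\F$.

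Suppose that the determinant is zero for some $i$. Then there is a non-zero $\F[\ep]$-linear map $\phi\colon\tilde A_{d-i}[\ep]\to\F[\ep]$ that vanishes on $L^{d-2i}\tilde A_i[\ep]$. After dividing $\phi$ by a power of $\ep$, we may assume that the functional $\phi_0\colon\tilde A_{d-i}\to\F$ obtained by setting $\ep=0$ is non-zero. We reach a contradiction by showing that $\phi_0$ kills the elements of Lemma \ref{lem:span}. For the first type, set $\ep=0$ in the equation $\phi(L^{d-2i}b)=0$.

Let $c\,\ell^h\xi^r$ be of the second type, and put $N=h+r-1=d-i-j-1$. Take a second indeterminate $z$, extend $\phi$ linearly in $z$, and expand $g=\phi\bigl(c\,\xi\,(\ell+z\xi)^N\bigr)\in\F[\ep,z]$ in two ways, using $\ell+z\xi=L+(z-\ep)\xi$:
\begin{equation}\label{eq:two}
g=\sum_{m=0}^N\binom Nm\phi\bigl(c\,\ell^{N-m}\xi^{m+1}\bigr)\,z^m
 =\sum_{m=0}^N\binom Nm\phi\bigl(c\,L^{N-m}\xi^{m+1}\bigr)\,(z-\ep)^m.
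\end{equation}
In the first sum, by the choice of $c$, the terms with $N-m\geq k-2j+1$ vanish; these are the terms with $m<n-1-i+j$. In the second sum, by the choice of $\phi$, the terms with $N-m\geq d-2i$ vanish; these are the terms with $m<i-j$. Since $z$ and $z-\ep$ are non-associate primes of $\F[\ep,z]$, it follows that
\[
z^{\,n-1-i+j}\,(z-\ep)^{\,i-j}\quad\text{divides}\quad g,
\]
where a negative exponent is to be replaced by zero. Hence $z^{n-1}$ divides $g|_{\ep=0}$. As $r-1<n-1$, the coefficient of $z^{r-1}$ in $g|_{\ep=0}$ is zero, that is,
\[
\binom N{r-1}\,\phi_0\bigl(c\,\ell^h\xi^r\bigr)=0.
\]
Finally $0\leq r-1\leq N\leq k+n-2=d-2$, so the binomial coefficient is non-zero in $\F$. Therefore $\phi_0(c\,\ell^h\xi^r)=0$, as required.
\end{proof}

\section{Examples and Geometric Remarks}\label{sec:ex}
Our first example follows the proof in a small case.

\begin{example}
Let $A=\F[x]/(x^7)$, $T=\F[x]/(x^3)$, and $f=\xi^4-x^4$, and take $\ell=x$ and $i=2$. The space $\tilde A_4$ has basis $x^4,\ x^2\xi^2,\ x\xi^3$. For $c=1$ we have $N=3$, and since $x^3\xi=0$,
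\[
g=3\phi(x^2\xi^2)\,z+3\phi(x\xi^3)\,z^2+\phi(\xi^4)\,z^3.
\]
If $\phi$ kills the multiples of $L^2$, this cubic has a double root at $z=\ep$, so it equals $\phi(\xi^4)\,z(z-\ep)^2$. Thus $3\phi(x^2\xi^2)=\ep^2\phi(\xi^4)$ and $3\phi(x\xi^3)=-2\ep\,\phi(\xi^4)$, and both vanish at $\ep=0$.
\end{example}

The next example, a variant of \cite[Example 8.6]{IMMSW}, shows that the bound $p\geq d-1$ in Theorem \ref{thm:main} cannot be replaced by $p\geq d-2$.

\begin{example}
Let $\F$ have odd characteristic $p$, and set $d=p+2$. The algebras $A=\F[x]/(x^{d+1})$ and $T=\F[x]/(x^3)$ have SLP, and with the obvious orientations $\tau=x^p$. Take $f=\xi^p-x^p$. For all $u,v\in\F$ we have in $\tilde A$
\[
(ux+v\xi)^{d-2}\,\xi=(u^p+v^p)\,x^p\xi=0.
\]
Since $\xi\neq0$, no linear form satisfies \eqref{eq:HL} for $i=1$, and $\tilde A$ fails SLP.
\end{example}

\begin{remark}
The relation $f$ entered the proof only through Lemmas \ref{lem:sym} and \ref{lem:span}, so the argument also bears on the question in \cite[Problem 9.6]{IMMSW} about maps $\pi\colon A\to T$ that are not surjective. Keep the hypothesis on $\F$, and assume that some $\ell\in A_1$ is strong Lefschetz for both $A$ and $T$. Let $B$ be a graded Artinian $A$-algebra with $\dim B_i=\dim B_{d-i}$ for all $i$. Suppose that there are $\xi\in B_1$ and an $A$-linear map $\gamma\colon T\to B$, raising degrees by one, such that
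\[
B=A\cdot1+\gamma(T)+\xi\,\gamma(T)+\cdots+\xi^{n-2}\gamma(T).
\]
Then $B$ has SLP: in Lemma \ref{lem:span} and in the proof of Theorem \ref{thm:main}, take $c\in T_j$ primitive and write $\gamma(c)$ in place of $c\,\xi$. For the blow up of a manifold along a submanifold, $\gamma$ is the pull back to the exceptional divisor followed by the Gysin map; see \cite[Chapter 4, Section 6]{GH} for the cohomology of such blow ups.
\end{remark}

\begin{thebibliography}{IMMSW}

\bibitem[Cav]{Cav} G.~R.~Cavalcanti, \emph{The Lefschetz property, formality and blowing up in symplectic geometry}, Trans. Amer. Math. Soc. 359 (2007), 333--348.

\bibitem[EI]{EI} J.~Emsalem and A.~Iarrobino, \emph{Inverse system of a symbolic power, I}, J. Algebra 174 (1995), 1080--1090.

\bibitem[GS]{GS} A.~V.~Geramita and H.~Schenck, \emph{Fat points, inverse systems, and piecewise polynomial functions}, J. Algebra 204 (1998), 116--128.

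\bibitem[GH]{GH} P.~Griffiths and J.~Harris, \emph{Principles of Algebraic Geometry}, Wiley, New York, 1978.

\bibitem[HW]{HW} T.~Harima and J.~Watanabe, \emph{The strong Lefschetz property for Artinian algebras with non-standard grading}, J. Algebra 311 (2007), 511--537.

\bibitem[HP]{HP} J.~Herzog and D.~Popescu, \emph{The strong Lefschetz property and simple extensions}, arXiv:math/0506537.

\bibitem[IMM]{IMM} A.~Iarrobino, P.~Macias Marques, and C.~McDaniel, \emph{Free extensions and Jordan type}, J. Algebra 549 (2020), 346--364.

\bibitem[IMMSW]{IMMSW} A.~Iarrobino, P.~Macias Marques, C.~McDaniel, A.~Seceleanu, and J.~Watanabe, \emph{Cohomological blowups of graded Artinian Gorenstein algebras along surjective maps}, Int. Math. Res. Not. 2023, no.~7, 5816--5886. Statement numbers refer to arXiv:2109.05065.

\bibitem[Sec]{Sec} A.~Seceleanu, \emph{Lefschetz properties through a topological lens}, arXiv:2412.08917.

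\end{thebibliography}
\end{document}
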